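# What limits the detection of quantum gravitational effects of loop quantum cosmology?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well any experiment can detect the inverse-volume corrections of loop quantum cosmology (LQC), which scale as $\delta_{Pl}\propto a^{-\sigma}$. We first bound their effect on the primordial spectra at all wave numbers, without expanding in $\delta_{Pl}$. We then bound the significance of every test based on the scalar and tensor perturbations inside our horizon by an explicit sum over zeros of Bessel functions. Up to a slow-roll shift of $\sigma$, arbitrarily weak corrections can in principle be detected with finitely many sky maps if and only if $\sigma\le1$, and with three-dimensional data if and only if $\sigma\le 3/2$. Below these thresholds we find the optimal sensitivity. Above them there is a floor, which for $\sigma=2$ we obtain in closed form: a detection at three standard deviations requires a change of the spectra by about 50% or more on the largest observable scale.

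## 1. Introduction

The characteristic effects of quantum gravity lie far beyond laboratory energies. Inflation offers a way around this difficulty, because it carries the physics of very early times into the cosmic microwave background (CMB) and the large-scale structure. LQC (Bojowald 2005; Ashtekar & Singh 2011) is one of the few frameworks in which this imprint has been calculated. Its holonomy corrections have relative size about $10^{-12}$ during inflation (Mielczarek 2014). Its inverse-volume corrections are governed by $\delta_{Pl}=(a_{Pl}/a)^\sigma$, with $0<\sigma\le6$, and their size is not fixed by the theory.

With inverse-volume corrections, the scalar and tensor mode functions obey (Bojowald & Calcagni 2011)

$$
\mu_k''+\Big(c^2k^2-\frac{z''}{z}\Big)\mu_k=0,\qquad c^2=1+\chi\,\delta_{Pl}+\dots, \tag{1}
$$

where a prime denotes a derivative with respect to conformal time $\eta$, and $z$ and $\chi$ depend on the type of perturbation. We write each spectrum as

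$$
\Delta^2(k)=\Delta_0^2(k)\,[1+g(k)], \tag{2}
$$

where $\Delta_0^2$ is the spectrum in general relativity (GR). To first order in $\delta_{Pl}$, one finds $g\propto k^{-\sigma}$.

Bojowald, Calcagni & Tsujikawa (2011a,b) constrained $g$ with CMB data, and noted that cosmic variance hides it for $\sigma\gtrsim3$. Zhu et al. (2015a) recomputed $g$ with the uniform asymptotic approximation. Comparing the shifts of the spectral index and the tensor-to-scalar ratio with forecast errors, they concluded that the effect could be detected for $\sigma\lesssim1$. Their calculation was extended in Zhu et al. (2015b, 2016) and confronted with ACT data by Parvizi & Karami (2026), who regard $\sigma\ge2$ as undetectable. These analyses are of first order in $\delta_{Pl}$, although $\delta_{Pl}$ is large in the past of every mode. Their conclusions on detection also refer to particular observables and error bars.

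The total information available to cosmologists has been estimated by counting modes (Ma & Scott 2016; Scott et al. 2016), and calculated for specific light-cone observables (Yoo et al. 2019). Closest to our approach, Mihaylov et al. (2026) use the primordial field in the whole causally accessible ball to bound the information on cosmic topology. In probability theory, the equivalence of two Gaussian fields is known to be governed by the square integrability of their relative spectral difference (Skorokhod & Yadrenko 1973; Arafat et al. 2018). That qualitative criterion suggests the critical exponent $d/2$ in $d$ dimensions, but it does not give the significance that can be reached.

This Letter has two aims. The first is to control $g(k)$ beyond the first order in $\delta_{Pl}$. The second, and main, aim is to replace the estimate $\sigma\lesssim1$ by sharp thresholds and explicit bounds valid for every experiment. These bounds involve no transfer functions, include the tensor modes, and do not depend on which published coefficient of $g$ is adopted.

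## 2. Inflationary Spectra Beyond the First Order

Introducing $x=\int_\eta^0c\,d\eta'$, $v=\sqrt c\,\mu_k$ and $Z=\sqrt c\,z$ turns Eq. (1) exactly into

$$
v_{,xx}+\Big[k^2-\frac{\nu^2-1/4}{x^2}-U(x)\Big]v=0,\qquad \frac{\nu^2-1/4}{x^2}+U\equiv\frac{Z_{,xx}}{Z}. \tag{3}
$$

As the GR reference we take power-law inflation with slow-roll parameter $\epsilon_1$. It has $U=0$, $\nu=3/2+\epsilon_1/(1-\epsilon_1)$ and $\Delta_0^2\propto k^{3-2\nu}$. At late times $Z$ tends to its GR form, and

$$
\delta_{Pl}\simeq(x/x_{Pl})^s,\qquad s\equiv\sigma/(1-\epsilon_1)\simeq\sigma .
$$

The effective theory fixes only the leading term of $U$. We therefore allow any $U=x_{Pl}^{-2}\,u(x/x_{Pl})$, with $u$ continuously differentiable, such that:

(i) as $y\to0$, $u=u_0y^{s-2}+O(y^{s'-2})$ and $u_{,y}=(s-2)u_0y^{s-3}+O(y^{s'-3})$ for some $s'>s$;

(ii) $\int_1^\infty(y|u|+|u_{,y}|)\,dy<\infty$.

No smallness of $u$ is assumed. The state is the adiabatic vacuum at $x\to\infty$. If $z''/z=(\nu^2-1/4+m_0\delta_{Pl})/\eta^2$ to first order, the change of variables gives

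$$
u_0=m_0+\frac{\chi\, s\,(s^2-4\nu^2)}{4(1+s)} .
$$

**Result A.** *The exact $g$ is bounded and satisfies $g>-1$. There is a constant $C$, depending only on $u$ and $\nu$, such that*

$$
|g(k)|\le C\,(kx_{Pl})^{-\bar s}\quad\text{for all }k>0,\qquad \bar s\equiv\min(s,2). \tag{4}
$$

*If $s<2$, then also*

$$
\lim_{k\to\infty}(kx_{Pl})^{s}g(k)=Q\equiv\frac{\sqrt\pi\,u_0}{2}\,\frac{\Gamma(s/2)\,\Gamma(\nu+s/2)}{\Gamma(\frac{1+s}2)\,\Gamma(\nu+1-s/2)} . \tag{5}
$$

To prove this we use the Jost function of scattering theory (Newton 1960; Kostenko & Teschl 2013). Set $x_{Pl}=1$, $\psi(y)=\sqrt{\pi y/2}\,[iJ_\nu(y)-Y_\nu(y)]$ and $\varphi={\rm Im}\,\psi$. Up to normalization, the vacuum mode solves

$$
v(x)=\psi(kx)+\frac1k\int_x^\infty{\rm Im}\big[\psi(kx')\psi^*(kx)\big]\,u(x')\,v(x')\,dx' .
$$

With $w(y)=y/(1+y)$, we have $|\varphi|\le Cw^{\nu+1/2}$ and $|\psi|\le Cw^{1/2-\nu}$. The imaginary part in the integrand is thus at most $Cw(kx')^{\nu+1/2}w(kx)^{1/2-\nu}$ in modulus, and iteration gives

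$$
|v(x)-\psi(kx)|\le C\theta e^{C\theta}\,w(kx)^{1/2-\nu},\qquad \theta(k)\equiv\int_0^\infty\frac{x|u(x)|}{1+kx}\,dx .
$$

By (i) and (ii), $\theta$ is bounded. Letting $x\to0$, we obtain

$$
1+g=|F|^2,\qquad F\equiv\lim_{x\to0}\frac{v(x)}{\psi(kx)}=1+\frac1k\int_0^\infty\varphi(kx)\,u\,v\,dx .
$$

So $g$ is bounded, which proves Eq. (4) for $k\le1$. Moreover $F\ne0$, since otherwise the independent solutions $v$ and $v^*$ would both be proportional to the solution regular at $x=0$.

Replacing $v$ by $\psi$ in $F$ costs $O(\theta^2)$, so

$$
g=\frac2k\int_0^\infty u(x)\,W(kx)\,dx+O(\theta^2),\qquad W(y)\equiv-\frac{\pi y}{2}J_\nu(y)Y_\nu(y).
$$

At large $k$, $\theta$ is $O(k^{-s})$, $O(k^{-1}\ln k)$ or $O(k^{-1})$ for $s<1$, $s=1$ or $s>1$, respectively. Hence $\theta^2=o(k^{-s})$ if $s<2$, and $\theta^2=O(k^{-2})$ otherwise.

The function $W$ is $O(y)$ at the origin. At infinity it consists of multiples of $e^{\pm2iy}$ and $e^{\pm2iy}/y$, plus $O(y^{-2})$. Therefore $I(y)=\int_0^yW$ satisfies $|I|\le C\min(y^2,1)$, and integration by parts yields

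$$
g=-\frac{2}{k^2}\int_0^\infty u_{,x}(x)\,I(kx)\,dx+O(\theta^2).
$$

If $s\ge2$, then $u_{,x}$ is integrable and $g=O(k^{-2})$. If $s<2$, the range $x>1$ contributes $O(k^{-2})$, and dominated convergence in the remaining range gives

$$
k^sg\to 2(2-s)u_0\int_0^\infty y^{s-3}I\,dy=2u_0\int_0^\infty y^{s-2}W\,dy .
$$

The standard Mellin transform of $J_\nu Y_\nu$ evaluates this as $Q$, which completes the proof.

The coefficient $Q$ is the usual linear response (cf. Stewart 2002). What we need from Result A is that it governs the exact spectrum, together with the global bound (4). As a check, tensor modes with $s=1$ and $\nu=3/2$ have $m_0=\alpha_0$ and $\chi=2\alpha_0$ in the notation of Zhu et al. (2015a). Then $Q=-\pi\alpha_0/2$, while their Table 1 gives $-0.5007\,\pi\alpha_0$.

## 3. Detection of Quantum Gravitational Effects

Let the curvature perturbation $\zeta$ and the tensor perturbation $h_{ij}$ be independent Gaussian fields that are statistically homogeneous, isotropic and parity invariant. Their GR spectra are proportional to $k^{n_s-1}$ and $k^{n_t}$, with $|n_s-1|<1$ and $|n_t|<1$. The scalar and tensor functions $g$ may differ.

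An observer has access only to the ball $r<R$, where $R\simeq14$ Gpc is the comoving particle horizon. The gauge-invariant content of the perturbations there is the linearized spatial curvature, which is fixed by $\partial_i\partial_j\zeta$ and $T_{ij}\equiv\nabla^2h_{ij}$. By an *experiment* we mean any function of these two fields in the ball and of noise that has the same law in GR and LQC. The function may be nonlinear.

We measure significance by $S^2\equiv2D$, where $D$ is the relative entropy of the LQC distribution of the data with respect to the GR one. This is the expected $\Delta\chi^2$. Processing the data cannot increase $D$. A test with false-alarm probability $\alpha<1/2$ and detection probability at least $1/2$ therefore needs

$$
S^2\ge\ln\frac1{2\alpha}+\ln\frac1{2(1-\alpha)}\ge\ln\frac1{4\alpha}. \tag{6}
$$

A detection at three standard deviations, $\alpha=1.35\times10^{-3}$, requires $S^2>5.2$.

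To state the bound, assign to each family and each $(\ell,m)$ the order $\lambda$ listed in Table 1. A *mode* is a family, a pair $(\ell,m)$ and an integer $i\ge1$. Its wave number in units of $1/R$ is

$$
\kappa=j_{\lambda-1,i},
$$

the $i$-th positive zero of $J_{\lambda-1}$. A *sky map* is a rotationally covariant linear observable, supplying one number for each $(\ell,m)$.

**Table 1.** Radial processes and their Bessel orders. In every row, $\lambda=\ell'-1+n'/2$.

| Family | $\ell$ | $X(r)$ | $\ell'$ | $n'$ | $\lambda$ |
|---|---|---|---|---|---|
| scalar | $\ge2$ | $\zeta_{\ell m}$ | $\ell$ | $n_s-1$ | $\ell-1+(n_s-1)/2$ |
| scalar | $0,1$ | $r^\ell\partial_r(r^{-\ell}\zeta_{\ell m})$ | $\ell+1$ | $n_s+1$ | $\ell+1+(n_s-1)/2$ |
| tensor E | $\ge2$ | $(r^ir^jT_{ij})_{\ell m}$ | $\ell$ | $n_t$ | $\ell-1+n_t/2$ |
| tensor B | $\ge2$ | $(r^ir^j\,{\rm curl}\,T_{ij})_{\ell m}$ | $\ell$ | $n_t+2$ | $\ell+n_t/2$ |

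**Result B.** *Suppose that both spectra satisfy $|g(k)|\le\gamma\,(kR)^{-s}$ with $0<s\le2$. Let $b=\gamma\,\kappa_{\min}^{-s}$ be the value of this envelope at the lowest mode, and assume $b<1$. Then*

$$
S^2\le\frac{\gamma^2}{2(1-b)}\sum\kappa^{-2s}, \tag{7}
$$

*where the sum runs over*

- *all modes, for an arbitrary experiment;*
- *the $N$ lowest modes, for an experiment based on any $N$ linear functionals of the fields;*
- *the $p$ lowest modes of each $(\ell,m)$ with $\ell\le L$, for an experiment based on $p$ sky maps up to multipole $L$.*

*Conversely, if $g=\gamma(kR)^{-s}$, each class contains an experiment with*

$$
S^2\ge\sum f\big(\gamma\,j_{\lambda,i}^{-s}\big),\qquad f(t)\equiv t-\ln(1+t), \tag{8}
$$

*summed over the same modes. For $s=2$ one may replace $j_{\lambda,i}$ by $\kappa$ in Eq. (8), so that Eq. (7) is attained as $\gamma\to0$.*

The proof has four steps.

*Step 1: reduction to radial processes.* In real spherical harmonics, the entries of Table 1 are mutually independent and have the form

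$$
X(r)\propto\int_0^\infty k^{(n'-1)/2}\,j_{\ell'}(kr)\sqrt{1+g(k)}\;dB(k), \tag{9}
$$

where $j_{\ell'}$ is a spherical Bessel function and $dB$ is white noise. All processes are understood as smeared with test functions of $r$.

For $\zeta$ this is the usual expansion. Knowing $\partial_i\partial_j\zeta$ means knowing $\zeta$ up to an affine function, which affects only $\ell=0,1$. The derivative in the second row removes this freedom, and $r^\ell\partial_r[r^{-\ell}j_\ell(kr)]=-kj_{\ell+1}(kr)$.

For a tensor plane wave with polarization $e_{ij}$, we have $r^ir^je_{ij}e^{i\mathbf k\cdot\mathbf r}=-e_{ij}\partial_{k_i}\partial_{k_j}e^{i\mathbf k\cdot\mathbf r}$. The transverse traceless part of the $\mathbf k$-Hessian of $j_\ell(kr)Y_{\ell m}(\hat{\mathbf k})$ is $k^{-2}j_\ell(kr)$ times an electric tensor harmonic (cf. Dai et al. 2012). The factor $k^{-2}$ cancels the Laplacian in $T_{ij}$, which gives the third row. The curl exchanges electric and magnetic harmonics and supplies a factor $k$, which gives the fourth.

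These two scalars determine $T_{ij}$. Indeed, if both vanish, then $V_i=r^jT_{ij}$ is tangent to each sphere $r={\rm const}$ and has zero divergence and curl on it, so $V_i=0$. Then $T_{ij}$ is a traceless, divergence-free tensor on each sphere, and so it vanishes too.

*Step 2: whitening inside the ball.* Put $\beta=(3-n')/2>0$, so that $\lambda+\beta=\ell'+1/2$. Sonine's integral (Watson 1944, §12.11) reads

$$
k^{-\beta}J_{\lambda+\beta}(kr)=\frac{2^{1-\beta}}{\Gamma(\beta)}\,r^{-\lambda-\beta}\int_0^rt^{\lambda+1}(r^2-t^2)^{\beta-1}J_\lambda(kt)\,dt .
$$

Inserting it into Eq. (9) gives

$$
X(r)\propto r^{-\lambda-\beta-1/2}\int_0^rt^{\lambda+1/2}(r^2-t^2)^{\beta-1}\xi(t)\,dt,\qquad \xi(t)=\int_0^\infty\sqrt{kt}\,J_\lambda(kt)\sqrt{1+g}\;dB(k).
$$

Representations of this kind are known for Lévy and fractional Brownian motion (McKean 1963; Dzhaparidze & van Zanten 2005). The Abel transform above is injective and involves only $t<r$. Hence $X$ on $(0,R)$ and $\xi$ on $(0,R)$ determine each other.

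The Hankel transform is unitary and diagonalizes $H_\lambda=-\partial_r^2+(\lambda^2-\frac14)/r^2$ on the half-line. So the covariance operator of $\xi$ on $L^2(0,R)$ is $1$ in GR, and in LQC it is

$$
1+G_\lambda,\qquad G_\lambda=\Pi\,g\big(\sqrt{H_\lambda}\big)\,\Pi, \tag{10}
$$

where $\Pi$ denotes restriction to $(0,R)$.

*Step 3: comparison with discrete spectra.* Let $H_\lambda^\pm$ be the same differential operator on $(0,R)$, with the same behavior $r^{\lambda+1/2}$ at the origin. At $r=R$, impose $\phi=0$ for $H_\lambda^-$ and $\partial_r(r^{\lambda-1/2}\phi)=0$ for $H_\lambda^+$. The eigenfunctions are $\sqrt r\,J_\lambda(kr)$, with $kR=j_{\lambda,i}$ and $kR=j_{\lambda-1,i}$, respectively.

For $t>0$, the operators $\Pi(H_\lambda+t^2)^{-1}\Pi$ and $(H_\lambda^\pm+t^2)^{-1}$ all have kernels of the form

$$
\sqrt{rr'}\,\big[I_\lambda(tr_<)K_\lambda(tr_>)+A\,I_\lambda(tr)I_\lambda(tr')\big].
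$$

The first has $A=0$, while the boundary conditions give

$$
A^-=-\frac{K_\lambda(tR)}{I_\lambda(tR)}<0,\qquad A^+=\frac{K_{\lambda-1}(tR)}{I_{\lambda-1}(tR)}>0 .
$$

The three resolvents differ by rank-one operators of definite sign, and so they are ordered. For $s<2$ we integrate this ordering using

$$
k^{-s}=\frac{2}{\pi}\sin\frac{\pi s}{2}\int_0^\infty\frac{t^{1-s}\,dt}{k^2+t^2},
$$

and for $s=2$ we let $t\to0$. The result is

$$
(H_\lambda^-)^{-s/2}\le\Pi H_\lambda^{-s/2}\Pi\le(H_\lambda^+)^{-s/2}. \tag{11}
$$

For $s=2$ the right-hand inequality is an equality, because $A^+I_\lambda(tr)I_\lambda(tr')\to0$ as $t\to0$.

*Step 4: relative entropy.* Let $G$ and $M$ be the direct sums of $G_\lambda$ and $\gamma(R^2H_\lambda^+)^{-s/2}$ over all families and all $(\ell,m)$. The eigenvalues of $M$ are $\gamma\kappa^{-s}$, and Eqs. (10) and (11) give $-M\le G\le M$.

A set of linear functionals corresponds to an orthogonal projection $E$ in the space of the $\xi$'s. Put $G_E=EGE$ and $M_E=EME$, and let $g_i$ be the eigenvalues of $G_E$. They satisfy $|g_i|\le b$. For Gaussian variables,

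$$
S^2=\sum_if(g_i)\le\frac{{\rm Tr}\,G_E^2}{2(1-b)} .
$$

If $E$ has finite rank, then

$$
{\rm Tr}\,M_E^2-{\rm Tr}\,G_E^2={\rm Tr}\,[(M_E-G_E)(M_E+G_E)]\ge0,
$$

since both factors are positive operators. By the min-max principle, the eigenvalues of $M_E$ are at most the leading eigenvalues of $M$. For sky maps this holds separately in each $(\ell,m)$ block. Infinite rank follows by taking limits, and further processing cannot increase $S$. This proves Eq. (7).

For the converse, record the components of $\xi$ along the eigenfunctions of $G_\lambda$ with the stated labels. By Eq. (11), their eigenvalues are at least $\gamma j_{\lambda,i}^{-s}$, and they equal $\gamma\kappa^{-2}$ when $s=2$. This proves Eq. (8) and completes the proof of Result B.

Adding the same independent field under both hypotheses cannot increase $S$. Equation (7) therefore also holds for any GR spectrum lying above the power law, provided that $g$ denotes $\Delta^2-\Delta_0^2$ divided by the power law. Unknown cosmological parameters can only make a detection harder.

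We next evaluate the sums. The zeros increase with the order, and $\lambda$ differs from $\ell+1/2$ by a bounded amount. Weyl's law for the ball, applied to one scalar and two tensor families, thus gives asymptotically $2y^3/(3\pi)$ modes with $\kappa\le y$. Also, $j_{\lambda,i}\simeq\lambda$ for fixed $i$ and large $\lambda$. Hence

$$
\sum\kappa^{-2s}\simeq
\begin{cases}
\dfrac{3N}{3-2s}\Big(\dfrac{3\pi N}{2}\Big)^{-2s/3}, & N\text{ functionals},\ s<3/2,\\[3mm]
\dfrac{p\,L^{2-2s}}{1-s}, & p\text{ sky maps},\ s<1 .
\end{cases} \tag{12}
$$

The sums diverge logarithmically at $s=3/2$ and $s=1$, respectively, and converge for larger $s$. The zeros in Eq. (8) have the same asymptotics, so for small $\gamma$ the bound (7) is asymptotically exact in both cases of Eq. (12).

A large value of $\sum g_i^2$ is also sufficient for a detection. The statistic $\sum g_i(\xi_i^2-1)$ has mean $0$ in GR and mean $\sum g_i^2$ in LQC, with variance at most $2(1+b)^2\sum g_i^2$. The smallest detectable amplitude therefore scales as $\gamma\sim N^{s/3-1/2}$, or as $\gamma\sim L^{s-1}$ for sky maps.

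Combining Results A and B gives the thresholds for the exact spectra. Let $\delta_R=(R/x_{Pl})^s$ be the value of $\delta_{Pl}$ when the present horizon scale left the sound horizon.

**Result C.** *Let the spectra be those of Section 2, with $u_0\ne0$ for the scalar modes.*

*(a) If $s\le3/2$, the GR and LQC distributions in the ball are mutually singular, so that ideal data distinguish them with certainty. If $s>3/2$ they are equivalent, and for small $\delta_R$ every experiment has $S\le C\delta_R^{\bar s/s}$.*

*(b) If $s\le1$, the two distributions are mutually singular already for the Sachs–Wolfe map $\zeta(R\hat{\mathbf n})$. If $s>1$, they are equivalent for any $p$ sky maps at unlimited resolution, and for small $\delta_R$ one has $S\le C\sqrt p\,\delta_R^{\bar s/s}$.*

We use the theorem of Feldman (1958) and Hájek (1958): centered Gaussian laws with covariances $1$ and $1+G>0$ are equivalent if ${\rm Tr}\,G^2<\infty$, and mutually singular otherwise. Here $1+G>0$ because $F\neq0$. Above the thresholds, Eq. (4) supplies an envelope with exponent $\bar s$ and $\gamma=C\delta_R^{\bar s/s}$. Step 4 and the convergence of the sums then prove the equivalence and the bounds.

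At or below the thresholds, Eq. (5) and the boundedness of $g$ give constants $c_1,c_2,k_1>0$ such that

$$
{\rm sgn}(Q)\,g(k)\ge c_1k^{-s}-c_2k^{-s}\,\Theta(k_1-k), \tag{13}
$$

where $\Theta$ is the step function. Since $|J_\lambda(y)|\le(y/2)^\lambda/\Gamma(\lambda+1)$, the last term contributes to $G_\lambda$ an operator whose trace decays faster than any power of $\lambda$. Trial functions supported in $(R/2,R)$ show that $j_{\lambda,i}^2\le4\pi^2i^2+4\lambda^2$. By Eq. (11), for large $\lambda$ the first $\lfloor\lambda\rfloor$ eigenvalues of ${\rm sgn}(Q)G_\lambda$ thus exceed a constant times $\lambda^{-s}$. It follows that ${\rm Tr}\,G^2$ is at least a constant times the tail of $\sum_\ell\ell^{2-2s}$, which diverges for $s\le3/2$. This proves (a).

For the Sachs–Wolfe map, put $n=n_s-1$. Its GR angular spectrum is (Watson 1944, §13.41)

$$
C_\ell\propto\int_0^\infty y^{n-1}j_\ell^2(y)\,dy=\frac{\sqrt\pi}{4}\,\frac{\Gamma(1-n/2)\,\Gamma(\ell+n/2)}{\Gamma(\frac{3-n}2)\,\Gamma(\ell+2-n/2)} .
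$$

Replacing $n$ by $n-s$ shows that $g=\gamma(kR)^{-s}$ changes $C_\ell$ by the fraction

$$
\gamma\,d_s\,\ell^{-s}\,[1+O(1/\ell)],\qquad d_s=\frac{\Gamma(1+\frac{s-n}2)\,\Gamma(\frac{3-n}2)}{\Gamma(1-\frac n2)\,\Gamma(\frac{3+s-n}2)} . \tag{14}
$$

The last term in Eq. (13) is again negligible at large $\ell$. Since $\sum(2\ell+1)\ell^{-2s}$ diverges for $s\le1$, this proves (b).

The optimal rate $L^{s-1}$ survives when the GR spectrum is not known in advance. Let $s<1$, and let $\ln\Delta_0^2$ contain an unknown polynomial of degree $q$ in $\ln k$. Thus $q=1$ leaves the amplitude and tilt free, and $q=2$ also the running. The corresponding changes of $\ln C_\ell$ are the quantities $\partial_n^iC_\ell/C_\ell$ with $i\le q$. They span the polynomials of degree $q$ in $\ln\ell$, up to terms $O(\ell^{-1}\ln^q\ell)$.

The marginalized Fisher information ${\cal I}$ on $\gamma$, at $\gamma=0$, is the squared distance of $d_s\ell^{-s}$ from this span, with weight $\ell+1/2$. In the variable $t=2\ln(L/\ell)$, the weight becomes $\frac12L^2e^{-t}dt$ at large $L$. The Laguerre polynomials ${\cal L}_i$ are orthonormal for $e^{-t}dt$, and

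$$
e^{st/2}=\frac{2}{2-s}\sum_{i\ge0}\Big(\frac{-s}{2-s}\Big)^i{\cal L}_i(t).
$$

Marginalization removes the terms with $i\le q$. Summing the squares of the remaining coefficients gives, as $L\to\infty$,

$$
{\cal I}\simeq\frac{d_s^2\,L^{2-2s}}{2(1-s)}\Big(\frac{s}{2-s}\Big)^{2q+2}. \tag{15}
$$

Each additional unknown parameter therefore costs a factor $(2-s)/s$ in amplitude. Very small $\sigma$ is hard to detect for this reason, even though it lies below both thresholds.

We finally give numbers, taking $n_s=1$ and $n_t=0$, so that $\kappa_{\min}=j_{0,1}=2.405$. For $s=2$, Rayleigh's formula (Watson 1944, §15.51) gives $\sum_ij_{\lambda-1,i}^{-4}=1/[16\lambda^2(\lambda+1)]$. The four rows of Table 1 contribute to $\sum(2\ell+1)/[\lambda^2(\lambda+1)]$ the amounts

$$
\frac{\pi^2}2-1,\qquad\frac34,\qquad\frac{\pi^2}2-1,\qquad\frac{\pi^2}6-\frac12 .
$$

Hence every experiment satisfies

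$$
S^2\le\frac{7(2\pi^2-3)}{384}\,\frac{\gamma^2}{1-b}\simeq\frac{10.2\,b^2}{1-b}. \tag{16}
$$

By Eq. (6), no detection at three standard deviations is possible if $b\le1/2$. Tilts between $-0.04$ and $0$ lower each $\lambda$ by at most 2%, and so raise the coefficient of $\gamma^2$ by less than 7%. Exponents $s>2$ are covered as well: if $|g|\le\min\{g_{\max},\gamma(kR)^{-s}\}$, then Eq. (16) applies with $\gamma$ replaced by $\gamma^{2/s}g_{\max}^{1-2/s}$.

For $s=1$ we use the inequality $j_{\rho,1}^2>(\rho+1)(\rho+5)$, valid for $\rho>-1$ (Lorch 1993). For $p$ sky maps with $2\le\ell\le L$ it gives

$$
S^2\le\frac{p\,\gamma^2}{2(1-b)}\sum_{\ell=2}^L\frac{2\ell+1}{(\ell-1)(\ell+3)} . \tag{17}
$$

Take noiseless maps of temperature, E and B polarization and the lensing potential, so that $p=4$, with $L=5000$. The sum is $15.6$, and $S^2\le181\,b^2/(1-b)$. A detection at three standard deviations then requires $b>0.15$.

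These bounds can be compared with the parameter ranges allowed by Zhu et al. (2015a). With $\delta=\alpha_0\delta_{Pl}$ and the potential slow-roll parameter $\epsilon_V\simeq10^{-2}$, their leading scalar terms are $g=\pi\delta/(4\epsilon_V)$ for $\sigma=1$ and $g=3\delta/(2\epsilon_V)$ for $\sigma=2$. Their tensor terms are smaller. Their pivot $k_0=0.05\ {\rm Mpc}^{-1}$ has $k_0R\simeq700$.

For $\sigma=2$, their limit $\delta(k_0)\lesssim1.9\times10^{-8}$ gives $\gamma\lesssim1.4$, and Eq. (16) gives $S<1$. The whole allowed range is therefore beyond the reach of any experiment. For $\sigma=1$, a CMB detection needs $\delta(k_0)\gtrsim6.6\times10^{-6}$, against their limit of $6.8\times10^{-5}$. A window remains, but across it the correction on the largest observable scale runs from 15% to more than 100%.

## 4. Conclusions

We have bounded the significance with which any observer can distinguish inverse-volume corrections from GR. The bound (7) is attained at small amplitude for $s=2$, and is asymptotically attained below the thresholds. In terms of $s=\sigma/(1-\epsilon_1)$ there are three regimes:

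- For $s\le1$, sufficiently fine sky maps can reach any amplitude.
- For $1<s\le3/2$, any finite set of sky maps has a floor, but three-dimensional data do not.
- For $s>3/2$, every experiment has a floor.

The condition $\sigma\lesssim1$ of Zhu et al. (2015a) is thus the sharp threshold for CMB maps, though not for observations in general.

These results assume Gaussian perturbations. Results A and C also assume a power-law background, conditions (i) and (ii), and the adiabatic vacuum. Certain detection refers to the ideal limit of infinitely many modes, while Eqs. (12) and (15) describe the approach to that limit. We have not carried out a new likelihood analysis.

Result B needs only an envelope for $g$, whatever its origin. It applies equally to imprints of the LQC bounce that decay at least as fast as $k^{-2}$, and to the $k^{-3}$ corrections of canonical quantum gravity (Kiefer & Krämer 2012), provided they remain bounded at small $k$. It would be interesting to learn whether primordial non-Gaussianity can lower the floor found here.
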